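\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rvec}{{\mathbf{r}}}
\newcommand{\hvec}{{\mathbf{h}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title[Quadratic convergence to a conical degeneracy]{A short proof of
  quadratic convergence to a conical degeneracy of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Berkolaiko and Parulekar introduced a Newton-type iteration that
  finds double eigenvalues in a two-parameter family of real symmetric
  matrices, and showed that it converges quadratically.  A one-page
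  proof of their theorem is given, under the original hypotheses.  It
  uses Taylor's formula, Weyl's inequality and compactness.  No block
  diagonalization is constructed and no eigenvector is differentiated.
  The same argument applies to complex Hermitian matrices and to
  eigenvalues of any multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

It takes two conditions to make two eigenvalues of a real symmetric
matrix agree, as von Neumann and Wigner observed \cite{vNW}.  A family
$A(\rvec)$ depending on $\rvec=(x,y)$ is therefore expected to have
double eigenvalues at isolated points, near which two eigenvalue
surfaces form a cone.  Newton's method does not apply directly to the
search for these points.  The gap $\lambda_2-\lambda_1$ supplies one
equation for two unknowns, and it is not differentiable at the
solution.

Berkolaiko and Parulekar \cite{BP} take the missing equation from the
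eigenvectors at the current guess.  Let $\lambda_1\le\lambda_2$ be a
fixed pair of consecutive eigenvalues of $A(\rvec)$, not necessarily
the lowest, and let $v_1,v_2$ be corresponding orthonormal
eigenvectors.  One step of their iteration sends $\rvec$ to
\begin{equation}
  \label{eq:step}
  \rvec_+ = \rvec - J(\rvec)^{-1}
  \begin{pmatrix} \lambda_1-\lambda_2 \\ 0 \end{pmatrix},
\end{equation}
where, with everything evaluated at $\rvec$,
\begin{equation*}
  J(\rvec) =
  \begin{pmatrix}
    \langle v_1,\partial_xA\,v_1\rangle-\langle v_2,\partial_xA\,v_2\rangle &
    \langle v_1,\partial_yA\,v_1\rangle-\langle v_2,\partial_yA\,v_2\rangle \\
    2\langle v_1,\partial_xA\,v_2\rangle &
    2\langle v_1,\partial_yA\,v_2\rangle
  \end{pmatrix}.
\end{equation*}
The purpose of this note is to give a short proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{BP}}]
  \label{thm:main}
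  Let $A$ be a $C^2$ function from $\R^2$ to the real symmetric
  $n\times n$ matrices, and let $\alpha$ be a non-degenerate conical
  point between $\lambda_1$ and $\lambda_2$
  (Definition~\ref{def:conical}).  There are a constant $C>0$ and an
  open set $\Omega\ni\alpha$ such that, for every $\rvec\in\Omega$ and
  every choice of $v_1,v_2$, the matrix $J(\rvec)$ is invertible and
  \begin{equation}
    \label{eq:quadratic}
    |\rvec_+-\alpha| \le C|\rvec-\alpha|^2 .
  \end{equation}
\end{theorem}

In \cite{BP} the inequality is written as strict.  For
$\rvec\ne\alpha$ this only requires a larger $C$; at $\rvec=\alpha$
both sides vanish.

Section~\ref{sec:discussion} explains the idea and compares it with
earlier work.  Section~\ref{sec:conical} defines conical points and
proves the one estimate on which the argument rests.
Theorem~\ref{thm:main} follows in Section~\ref{sec:proof}, together
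with its extension to Hermitian matrices and higher multiplicity.  Two
examples are worked out in Section~\ref{sec:examples}.

\subsection{Notation}

Vectors carry the Euclidean norm and matrices the operator norm.  For
$\hvec\in\R^2$ we write
$\partial_\hvec A=h_1\partial_xA+h_2\partial_yA$.  The eigenvectors and
eigenvalues at $\rvec$ are collected in the $n\times2$ matrix
$V=V(\rvec)=(v_1\ v_2)$ and in $\Lambda=\diag(\lambda_1,\lambda_2)$, so
that
\begin{equation*}
  A(\rvec)V=V\Lambda, \qquad V^TV=I .
\end{equation*}
No continuity of $V(\rvec)$ is assumed.  All estimates and limits below
are uniform in the choice of $V$.

For a symmetric $2\times2$ matrix $S$ put
$F(S)=(S_{11}-S_{22},\ 2S_{12})^T$.  The map $F$ is linear and
$|F(S)|^2=(\tr S)^2-4\det S$, hence
\begin{equation}
  \label{eq:invariance}
  |F(Q^TSQ)|=|F(S)| \qquad\text{for orthogonal } Q .
\end{equation}
The iteration now reads
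\begin{equation}
  \label{eq:J}
  J(\rvec)\hvec=F\big(V^T\partial_\hvec A(\rvec)V\big),
  \qquad
  \rvec_+=\rvec-J(\rvec)^{-1}F(\Lambda).
\end{equation}

The only result of perturbation theory that we quote is Weyl's
inequality \cite[Corollary III.2.6]{Bhatia}: the $k$-th smallest
eigenvalues of two self-adjoint matrices $X$ and $Y$ differ by at most
$\|X-Y\|$.

\section{Discussion}
\label{sec:discussion}

\subsection{Geometric interpretation}

Step \eqref{eq:step} is a Newton step for the smooth function
$F(V^TA(\cdot)V)$, in which $V=V(\rvec)$ is frozen
\cite[Section~2.2]{BP}.  The point $\alpha$ need not be a zero of this
function, but it very nearly is.  The columns of $V$ solve the
eigenvalue equation of $A(\alpha)$ up to a residual
$O(|\rvec-\alpha|)$, and the error in a Rayleigh quotient is quadratic
in the residual.  So $V^TA(\alpha)V$ is a multiple of the identity up
to $O(|\rvec-\alpha|^2)$, an error of the size that Newton's method
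makes anyway.

One must also bound $J(\rvec)^{-1}$, although $J(\rvec)$ has no limit
at $\alpha$.  The same estimate does this.  It identifies
$|J(\alpha)\hvec|$ with the rate at which the gap opens in the
direction $\hvec$, and that rate is positive at a conical point.  This
length does not depend on the eigenbasis, so it is the limit of
$|J(\rvec)\hvec|$.

\subsection{Relation to earlier work}

The proof in \cite{BP}, the only earlier proof of
Theorem~\ref{thm:main} known to us, uses the Riesz projector to split a
$C^2$ block of size $2\times2$ off $A$.  It analyzes Newton's method
for that block, differentiates the moving basis to compare two
Jacobians, and then compares the two iterations.  This takes five
lemmas and a formula for the Hessian of the discriminant.  We use none
of these results, and need neither the block nor a second iteration.

Newton methods with recomputed eigenvectors and extra off-diagonal
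equations appear earlier in the work of Friedland, Nocedal and Overton
\cite{FNO} on inverse eigenvalue problems with multiple eigenvalues;
see also \cite{OW} for eigenvalue optimization.  Sun and Sun \cite{SS}
derived quadratic convergence for such inverse problems from the strong
semismoothness of eigenvalues.  The papers \cite{FNO,SS} are the
closest to ours in method, and Lemma~\ref{lem:key} is an estimate of
the kind found there.  Their analyses match the current eigenvectors
with a nearby eigenbasis at the solution, and take nonsingularity of
the Jacobians as a hypothesis.  Here a one-line identity for the
residual replaces the matching, and nonsingularity is deduced from the
lemma itself.

The individual devices are classical.  For the accuracy of Rayleigh
quotients see \cite{Parlett}; for the use of convergent subsequences of
eigenvector matrices see, for instance, \cite[Section~4]{Sendov}.  The
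criterion $\det J(\alpha)\neq0$, which we reprove along the way, is in
\cite[Theorem~3.2]{BP}.  For affine families it was obtained earlier by
Boscain, Chittaro, Mason and Sigalotti \cite{BCMS}.  Our contribution
is the short route from these ingredients to the theorem.

\subsection{Complex Hermitian matrices and higher multiplicity}
\label{sec:variants}

Two variants of \eqref{eq:J} are proposed and tested numerically in
\cite[Sections 2.3, 5.2 and 5.5]{BP}, without a convergence proof.
They use
\begin{align*}
  F(S)&=(S_{11}-S_{22},\ 2\Real S_{12},\ 2\Imag S_{21})^T,\\
  F(S)&=(S_{11}-S_{22},\ S_{22}-S_{33},\ 2S_{12},\ 2S_{13},\ 2S_{23})^T,
\end{align*}
for a double eigenvalue of a Hermitian family with three parameters and
for a triple eigenvalue of a real family with five, respectively.  Each
of these maps vanishes exactly on the multiples of the identity.
Theorem~\ref{thm:general} shows that this is all one needs.

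\section{Conical Intersection}
\label{sec:conical}

Throughout this section $\lambda_1(\alpha)=\lambda_2(\alpha)$ is an
eigenvalue of $A(\alpha)$ of multiplicity exactly two.

\begin{definition}[{\cite[Section~3]{BP}}]
  \label{def:conical}
  The point $\alpha$ is a \emph{non-degenerate conical point} if it is
  a non-degenerate minimum of the squared gap, that is, if
  \begin{equation*}
    (\lambda_1-\lambda_2)^2
    =\langle \rvec-\alpha,H(\rvec-\alpha)\rangle+o(|\rvec-\alpha|^2)
  \end{equation*}
  for some symmetric positive definite matrix $H$.
\end{definition}

Translating the parameters and subtracting a constant multiple of the
identity from $A$ affect neither this definition nor the iteration.  We
therefore assume from now on that
\begin{equation*}
  \alpha=0, \qquad \lambda_1(0)=\lambda_2(0)=0 .
\end{equation*}
The matrix $A_0:=A(0)$ then has a two-dimensional kernel.

\begin{theorem}
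  \label{thm:jacobian}
  As $\rvec\to0$,
  \begin{equation}
    \label{eq:limit}
    J(\rvec)^TJ(\rvec)\to J(0)^TJ(0)
    \qquad\text{and}\qquad
    |F(\Lambda)|^2=|J(0)\rvec|^2+o(|\rvec|^2).
  \end{equation}
  The origin is a non-degenerate conical point exactly when $J(0)$ is
  invertible.  In that case $J(\rvec)^{-1}$ exists and is bounded near
  the origin.
\end{theorem}

Both this theorem and Theorem~\ref{thm:main} come from the next lemma.

\begin{lemma}
  \label{lem:key}
  As $\rvec\to0$, we have $A_0V=O(|\rvec|)$ and
  \begin{equation}
    \label{eq:key}
    F(\Lambda)=J(\rvec)\rvec+O(|\rvec|^2).
  \end{equation}
\end{lemma}

\begin{proof}
  Weyl's inequality gives $\|\Lambda\|\le\|A(\rvec)-A_0\|=O(|\rvec|)$, so
  \begin{equation*}
    A_0V=V\Lambda-\big(A(\rvec)-A_0\big)V=O(|\rvec|).
  \end{equation*}
  Let $A_0^+$ be zero on $\Ker A_0$ and inverse to $A_0$ on the
  orthogonal complement.  Then $A_0=A_0A_0^+A_0$, and therefore
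  \begin{equation}
    \label{eq:square}
    V^TA_0V=(A_0V)^TA_0^+(A_0V)=O(|\rvec|^2).
  \end{equation}
  Since $A$ is $C^2$, Taylor's formula centered at $\rvec$ gives
  $A(\rvec)=A_0+\partial_\rvec A(\rvec)+O(|\rvec|^2)$.  Multiplying by
  $V^T$ and $V$ and using \eqref{eq:square}, we get
  \begin{equation*}
    \Lambda=V^T\partial_\rvec A(\rvec)V+O(|\rvec|^2).
  \end{equation*}
  Now apply the linear map $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobian}]
  By compactness, every sequence $\rvec_k\to0$, with any choice of
  eigenvectors, has a subsequence along which $V(\rvec_k)$ converges.
  The columns of the limit are orthonormal, and they lie in $\Ker A_0$
  by Lemma~\ref{lem:key}.  So the limit is $V(0)Q$ with $Q$ orthogonal.
  Along the subsequence, \eqref{eq:J} and \eqref{eq:invariance} give
  \begin{equation*}
    |J(\rvec_k)\hvec|\to
    \big|F\big(Q^TV(0)^T\partial_\hvec A(0)V(0)Q\big)\big|
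    =|J(0)\hvec| \qquad\text{for every }\hvec .
  \end{equation*}
  The right-hand side does not depend on the subsequence, so the first
  relation in \eqref{eq:limit} follows by polarization.  By
  \eqref{eq:key} we then have
  \begin{equation*}
    |F(\Lambda)|^2=|J(\rvec)\rvec|^2+O(|\rvec|^3)
    =|J(0)\rvec|^2+o(|\rvec|^2).
  \end{equation*}
  Since $|F(\Lambda)|^2=(\lambda_1-\lambda_2)^2$, non-degeneracy means
  that $H=J(0)^TJ(0)$ is positive definite.  In that case the smallest
  singular value of $J(\rvec)$ has a positive limit, which bounds
  $J(\rvec)^{-1}$.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Normalize as in Section~\ref{sec:conical}.  By
  Theorem~\ref{thm:jacobian}, $J(\rvec)^{-1}$ exists and is bounded
  near $\alpha=0$.  By Lemma~\ref{lem:key},
  \begin{equation*}
    \rvec_+=J(\rvec)^{-1}\big(J(\rvec)\rvec-F(\Lambda)\big)
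    =O(|\rvec|^2). \qedhere
  \end{equation*}
\end{proof}

The constant can be read off from the proof.  Suppose that
$\|\partial_\hvec A\|\le L$ and $\|\partial_\hvec^2A\|\le M$ near
$\alpha$ for unit vectors $\hvec$.  Let $\delta$ be the distance from
$\lambda_1(\alpha)$ to the rest of the spectrum of $A(\alpha)$, with
$\delta=\infty$ if $n=2$.  The matrix \eqref{eq:square} has norm at
most $4L^2|\rvec|^2/\delta$, the Taylor remainder has norm at most
$M|\rvec|^2/2$, and $|F(S)|\le2\|S\|$.  Hence any
$C>\|J(\alpha)^{-1}\|\,(M+8L^2/\delta)$ will do on a small enough
$\Omega$.

We turn to the extension announced in Section~\ref{sec:variants}.  Let
$A$ be a $C^2$ function from $\R^d$ to the self-adjoint $n\times n$
matrices over $\R$ or $\mathbb{C}$.  Let
$\lambda_1\le\dots\le\lambda_m$ be consecutive eigenvalues which merge
at $\alpha$ into an eigenvalue of multiplicity exactly $m\ge2$, and
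form $V$ and $\Lambda$ from these $m$ eigenpairs.  Let $F$ be a
real-linear map from the self-adjoint $m\times m$ matrices over the
same field to $\R^N$, with kernel $\R I$.  Define the real $N\times d$
matrix $J=J(\rvec)$ by
$J\hvec=F\big(V^*\partial_\hvec A(\rvec)V\big)$.

\begin{theorem}
  \label{thm:general}
  The matrix $J(\alpha)$ is injective if and only if
  $\lambda_m-\lambda_1\ge c|\rvec-\alpha|$ near $\alpha$ for some
  $c>0$.  In that case the step
  \begin{equation*}
    \rvec_+=\rvec-(J^TJ)^{-1}J^TF(\Lambda),
  \end{equation*}
  which equals $\rvec-J^{-1}F(\Lambda)$ when $N=d$, is defined near
  $\alpha$ and satisfies \eqref{eq:quadratic} for some $C$.
\end{theorem}

\begin{proof}
  Normalize as before.  The proof of Lemma~\ref{lem:key} holds with
  $V^*$ in place of $V^T$, since it uses only the linearity of $F$.

  Consider first $F_0(S)=S-\frac1m(\tr S)I$, with values in the
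  Euclidean space of traceless self-adjoint matrices under the
  Frobenius norm.  It satisfies $|F_0(Q^*SQ)|=|F_0(S)|$ for unitary
  $Q$, so the proof of \eqref{eq:limit} applies to it.  Moreover,
  $|F_0(\Lambda)|^2$ lies between $\frac12(\lambda_m-\lambda_1)^2$ and
  $m(\lambda_m-\lambda_1)^2$.  For $F=F_0$ this gives the stated
  equivalence and, when $J(\alpha)$ is injective, a bound
  $|J(\rvec)\hvec|\ge c'|\hvec|$ near $\alpha$ with $c'>0$.

  Both conclusions pass to a general $F$, because $|F|$ and $|F_0|$ are
  norms on the same finite-dimensional space, the self-adjoint matrices
  modulo $\R I$.  Thus $(J^TJ)^{-1}J^T$ is bounded near $\alpha=0$, and
  $\rvec_+=(J^TJ)^{-1}J^T\big(J\rvec-F(\Lambda)\big)=O(|\rvec|^2)$.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{The Jacobian has no limit}

Take the model cone
$A=\left(\begin{smallmatrix}x&y\\y&-x\end{smallmatrix}\right)$ at
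$\rvec=\rho(\cos\theta,\sin\theta)$, $\rho>0$.  With
$v_1=(-\sin\frac\theta2,\cos\frac\theta2)^T$ and
$v_2=(\cos\frac\theta2,\sin\frac\theta2)^T$ one finds
\begin{equation*}
  J(\rvec)=-2
  \begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix},
  \qquad J(\rvec)^TJ(\rvec)=4I .
\end{equation*}
This is why Theorem~\ref{thm:jacobian} concerns $J^TJ$ rather than $J$.
Here \eqref{eq:key} has no error term, and a single step lands on the
conical point.

\subsection{The exponent is sharp for affine families}

When $A$ is affine the Taylor remainder vanishes, and the whole error
comes from \eqref{eq:square}.  Consider
\begin{equation*}
  A(x,y)=\begin{pmatrix}x&y&x\\ y&-x&0\\ x&0&1\end{pmatrix}.
\end{equation*}
The choice $V(0)=(e_1\ e_2)$ gives $J(0)=2I$, so the origin is a
non-degenerate conical point.  At $\rvec=(x,0)$ with small $x>0$ we
have $\lambda_1=-x$ and $v_1=e_2$.  The eigenvalue $\lambda_2=\mu(x)$
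is the small root of $(x-\mu)(1-\mu)=x^2$, an analytic function with
$\mu(x)=x-x^2+O(x^3)$.  The matrix $J(\rvec)$ is diagonal with first
entry $-1-\mu'(x)$, and so
\begin{equation*}
  \rvec_+=\Big(x-\frac{x+\mu(x)}{1+\mu'(x)},\ 0\Big)
  =\Big(-\frac{x^2}{2}+O(x^3),\ 0\Big).
\end{equation*}
The exponent in \eqref{eq:quadratic} therefore cannot be raised, even
for affine $A$.

\begin{thebibliography}{9}

\bibitem{BP}
G.~Berkolaiko and A.~Parulekar,
\emph{Locating conical degeneracies in the spectra of parametric
self-adjoint matrices}, arXiv:2001.02753 (2020).

\bibitem{Bhatia}
R.~Bhatia, \emph{Matrix Analysis}, Graduate Texts in Mathematics 169,
Springer, New York, 1997.

\bibitem{BCMS}
U.~Boscain, F.~Chittaro, P.~Mason and M.~Sigalotti,
\emph{Adiabatic control of the Schr\"odinger equation via conical
intersections of the eigenvalues}, arXiv:1102.3063 (2011).

\bibitem{FNO}
S.~Friedland, J.~Nocedal and M.~L. Overton,
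\emph{The formulation and analysis of numerical methods for inverse
eigenvalue problems}, SIAM J. Numer. Anal. \textbf{24} (1987), 634--667.

\bibitem{OW}
M.~L. Overton and R.~S. Womersley,
\emph{Second derivatives for optimizing eigenvalues of symmetric
matrices}, SIAM J. Matrix Anal. Appl. \textbf{16} (1995), 697--718.

\bibitem{Parlett}
B.~N. Parlett, \emph{The Symmetric Eigenvalue Problem}, SIAM,
Philadelphia, 1998.

\bibitem{Sendov}
H.~S. Sendov,
\emph{Interactions between the generalized Hadamard product and the
eigenvalues of symmetric matrices}, arXiv:math/0404348 (2004).

\bibitem{SS}
D.~Sun and J.~Sun,
\emph{Strong semismoothness of eigenvalues of symmetric matrices and its
application to inverse eigenvalue problems}, SIAM J. Numer. Anal.
\textbf{40} (2002), 2352--2367.

\bibitem{vNW}
J.~von Neumann and E.~Wigner,
\emph{\"Uber das Verhalten von Eigenwerten bei adiabatischen Prozessen},
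Phys. Z. \textbf{30} (1929), 467--470.

\end{thebibliography}

\end{document}
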